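\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\p}{\partial}
\newcommand{\TT}{\mathbb{T}^3}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}

\title{Well-posedness of cubic Horndeski theories for rough initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the initial value problem for cubic Horndeski theories at low regularity. The known formulations assume weak coupling and rest on energy methods, which require the metric and the scalar field to lie in $H^s$ with $s>9/2$. We prove existence, uniqueness and continuous dependence for $s>25/6$. In this range the effective metric of the scalar field need not be Lipschitz. No smallness is assumed: the initial surface only has to be spacelike for the spacetime metric and for the effective metric. The proof uses a generalized harmonic gauge whose source function is a paraproduct, which avoids the integrability obstruction to local source functions. We also show that the solutions are locally unique, up to diffeomorphism, among all solutions of class $H^4$.
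\end{abstract}

\section{Introduction}

Horndeski theories \cite{horndeski} are the four-dimensional scalar-tensor theories whose Euler--Lagrange equations are of second order. This paper concerns the cubic subclass, also called kinetic gravity braiding \cite{dpsv}. Its action is
\begin{equation}\label{action}
S=\frac{1}{16\pi G_N}\int d^4x\sqrt{-g}\,\big(\mathcal{R}+P(\phi,X)+G(\phi,X)\Box\phi\big),\qquad X=-\tfrac12(\p\phi)^2,
\end{equation}
where $P$ and $G$ are arbitrary smooth functions.\footnote{In the notation of \cite{kovacs}, $P=X+G_2$ and $G=G_3$. Theories with $\mathcal R$ replaced by $G_4(\phi)\mathcal R$, $G_4>0$, are brought to the form (\ref{action}) by a conformal transformation, which preserves the regularity classes used below.} Such a theory is predictive only if initial data determine a unique solution that depends continuously on them. Whether this holds depends on the gauge, and also on how smooth the data are.

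The question of gauge has been studied extensively. Papallo and Reall \cite{pr} found a generalized harmonic gauge in which the \emph{linearized} cubic theory is strongly hyperbolic. They also showed that it is not the linearization of a non-linear gauge condition with a local source function, because an integrability condition fails. Kov\'acs \cite{kovacs} then gave three strongly hyperbolic formulations of the weak field theory, of elliptic-hyperbolic, BSSN and CCZ4 type. The modified harmonic gauge of Kov\'acs and Reall \cite{kr} covers all weakly coupled Horndeski theories. A puncture gauge version was introduced in \cite{acf}, and its strong hyperbolicity at weak coupling has recently been proved by Yao \cite{yao}.

These works pass from strong hyperbolicity to well-posedness through the classical energy method \cite{taylor}. That method needs Lipschitz principal coefficients. Here the coefficients contain $\p^2\phi$, so Sobolev embedding requires $\phi\in H^s$ with $s>9/2$.\footnote{Section 3 of \cite{kovacs} quotes the range $s>7/2$, on the basis of a theorem for fully non-linear \emph{first order} systems with unknown in $H^r$, $r>7/2$. The unknown of the first order reduction contains $\p\phi$, so $r=s-1$ and that theorem gives $s>9/2$. The value $7/2$ is the scaling exponent of the problem.} In general relativity the corresponding threshold is $5/2$ \cite{hkm}, and it has been lowered using dispersive estimates \cite{bc,tataru,klr,st}. I know of no such result for a Horndeski theory with $\p_XG\neq0$. The estimates do not carry over directly, because the scalar field and the metric have different characteristic cones, which may intersect, and are coupled through second derivatives.

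The main result of this paper is that \emph{cubic Horndeski theories are locally well-posed in $H^s$ for every $s>25/6$} (Theorems \ref{thm1} and \ref{thm2}). This is a third of a derivative below the classical threshold, and is an improvement even at weak coupling. The weak field assumption is also not needed. It is replaced by the gauge-invariant condition that the initial surface be spacelike for the effective metric of the scalar field.

The new ingredient is a gauge that is non-local in space. Its source function is one of Bony's paraproducts \cite{bony}, and it satisfies the condition of \cite{pr} up to terms that are one derivative smoother. In this gauge the principal part can be diagonalized. The diagonalizing variable is a paradifferential version, in the spirit of Alinhac \cite{alinhac}, of a redefinition used for linear perturbations by Babichev and Esposito-Far\`ese \cite{bef}. A Strichartz estimate of Tataru \cite{tataru} can then be applied to the scalar field alone.

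Section \ref{sec:setup} contains the equations of motion and the conditions on the data. In Section \ref{sec:gauge} we fix the gauge, discuss constraint propagation and prove well-posedness on the torus. Section \ref{sec:geom} treats arbitrary initial surfaces and geometric uniqueness. The analytic tools are collected in Appendix \ref{app}.

\section{Setting up the problem}\label{sec:setup}

\subsection{Equations of motion}

The signature is $(-,+,+,+)$. Letters $a,b,\dots$ are abstract indices, Greek letters are coordinate indices and $i,j,k$ are spatial indices. Subscripts $\phi$ and $X$ on $P$ and $G$ denote partial derivatives, while $\nabla G$ is the gradient of the scalar $G(\phi,X)$. We write $u_a=\nabla_a\phi$ and $w_{ab}=\nabla_a\nabla_b\phi$.

The Euler--Lagrange equations of (\ref{action}) are $E_{ab}=0$ and $E_\phi=0$, where
\begin{align}
E_{ab}&=\mathcal R_{ab}-\tfrac12(\mathcal R+P)g_{ab}-\tfrac12(P_X+G_X\Box\phi)u_au_b-u_{(a}\nabla_{b)}G+\tfrac12g_{ab}u^c\nabla_cG,\\
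E_\phi&=P_\phi+G_\phi\Box\phi+\nabla_a\big[(P_X+G_X\Box\phi)u^a\big]+\Box G .
\end{align}
Diffeomorphism invariance gives the identity
\begin{equation}\label{bianchi}
2\nabla^aE_{ab}+E_\phi u_b=0 .
\end{equation}
The trace reverse of $E_{ab}$ is
\begin{equation}\label{ebar}
\bar E_{ab}=\mathcal R_{ab}-\tfrac12b_{ab}\Box\phi-u_{(a}\nabla_{b)}G-\tfrac12\big[(XP_X-P)g_{ab}+P_Xu_au_b\big],
\end{equation}
where
\begin{equation}
b_{ab}=G_X\,(Xg_{ab}+u_au_b).
\end{equation}

Since $\Box X=-w_{ab}w^{ab}-u^a\nabla_a\Box\phi-\mathcal R_{ab}u^au^b$, the third derivatives in $E_\phi$ cancel and leave the curvature term $-G_X\mathcal R_{ab}u^au^b$. As in \cite{dpsv,kovacs}, we remove it by working with $\cE=E_\phi+G_X\bar E_{ab}u^au^b$. Explicitly,
\begin{equation}\label{scalar}
\cE=g^{ac}\kappa^{bd}\,(w_{ac}w_{bd}-w_{ad}w_{bc})+\ell^{ab}w_{ab}+\ell_0,
\end{equation}
with
\begin{align*}
\kappa^{ab}&=G_Xg^{ab}-G_{XX}u^au^b,\\
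\ell^{ab}&=(P_X+2G_\phi-2XG_{\phi X}-X^2G_X^2)g^{ab}-(P_{XX}+2G_{\phi X}+2XG_X^2)u^au^b,\\
\ell_0&=P_\phi-2X(P_{\phi X}+G_{\phi\phi})-XG_X(P+XP_X+4XG_\phi).
\end{align*}
The field equations are equivalent to $\bar E_{ab}=0$ and $\cE=0$. The \emph{effective metric} is
\begin{equation}
Z^{ab}=\frac{\p\cE}{\p w_{ab}}=\ell^{ab}+\kappa^{cd}w_{cd}\,g^{ab}+\kappa^{ab}\Box\phi-2\kappa^{c(a}w_c{}^{b)} .
\end{equation}

\subsection{Initial data}

Initial data on a three-manifold $\Sigma$ consist of a Riemannian metric $h_{ij}$, the extrinsic curvature $K_{ij}=-\frac12\mathcal L_nh_{ij}$, the field $\phi$ and its normal derivative $A=n^a\nabla_a\phi$. We call them \emph{$H^s$ data} if $h,\phi\in H^s_{\rm loc}$ and $K,A\in H^{s-1}_{\rm loc}$. The projections $E_{ab}n^b=0$ involve only these quantities. They are the Hamiltonian and momentum constraints.

The data determine every component of $w_{ab}$ except $w_{nn}=w_{ab}n^an^b$. The quadratic part of (\ref{scalar}) is a sum of $2\times2$ minors. Hence $\cE$ is affine in $w_{nn}$, and the coefficient $Z^{nn}=Z^{ab}n_an_b$ is fixed by the data. Where $Z^{nn}\ne0$, the equation $\cE=0$ determines $w_{nn}$, and so all of $Z^{ab}$. We call the data \emph{hyperbolic} if at every point
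\begin{equation}\label{hyp}
Z^{nn}\neq0\quad\text{and}\quad (Z^{ab}n_a\xi_b)^2>Z^{nn}Z^{ab}\xi_a\xi_b\quad\text{for all $\xi$ not proportional to $n$}.
\end{equation}
This says that $\pm Z^{ab}$ is Lorentzian and that $\Sigma$ is spacelike for it. Nothing is assumed about the relative position of the null cones of $Z$ and $g$.

The constraints do not force the data to be smooth. For example, take $P=G=X$, $K=A=0$, $h=\Omega^4\delta$ and $\phi=|x|^\alpha$ with $8/3<\alpha<3$. The momentum constraint is trivial. The Hamiltonian constraint $R[h]=h^{ij}\p_i\phi\,\p_jG-P$ is a semilinear elliptic equation for $\Omega$, solvable on a small ball. Since $Z=g^{-1}$ at the origin, this gives hyperbolic $H^s$ data near the origin for $25/6<s<\alpha+3/2$. The third derivatives of $\phi$ are unbounded.

\section{Paradifferential harmonic formulation}\label{sec:gauge}

In this section the spacetime is $[0,T]\times\TT$ with $T\le1$. We write $\p$ for the spacetime gradient and $D$ for the spatial gradient. Sobolev spaces $H^r$ and H\"older spaces $C^\rho$ refer to $\TT$, and $L^pE$ means $L^p([0,T];E)$. We set
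\[
\|f(t)\|_r=\|f(t)\|_{H^r}+\|\p_tf(t)\|_{H^{r-1}} .
\]
Throughout the paper we fix
\begin{equation}
s>\tfrac{25}{6},\qquad 0<\eps<\min\{1,\,s-\tfrac{25}{6}\}.
\end{equation}
In particular $H^{s-1}\subset C^{1+\eps}$ and $H^{s-2}\subset C^{1/2}$. The spatial paraproduct $T_af$ and its remainder $\Pi(a,f)=af-T_af$ are defined in Appendix \ref{app:para}.

\subsection{Equations of motion and gauge fixing}

Let $\Gamma_\nu=g_{\nu\lambda}g^{\alpha\beta}\Gamma^\lambda_{\alpha\beta}$, and recall that
\begin{equation}\label{ricci}
\mathcal R_{\mu\nu}=-\tfrac12g^{\alpha\beta}\p_\alpha\p_\beta g_{\mu\nu}+\p_{(\mu}\Gamma_{\nu)}+Q_{\mu\nu}(g,\p g).
\end{equation}
A generalized harmonic gauge requires $C_\nu\equiv\Gamma_\nu-H_\nu$ to vanish. The gauge-fixed equations are
\begin{equation}\label{fixed}
\bar E_{\mu\nu}=\p_{(\mu}C_{\nu)},\qquad \cE=0 .
\end{equation}
By (\ref{ebar}) and (\ref{ricci}), the first of these reads
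\begin{equation}\label{metric}
g^{\alpha\beta}\p_\alpha\p_\beta g_{\mu\nu}+b_{\mu\nu}\,g^{\alpha\beta}\p_\alpha\p_\beta\phi=2\big(\p_{(\mu}H_{\nu)}-u_{(\mu}\p_{\nu)}G\big)+f_{\mu\nu}(g,\p g,\phi,\p\phi),
\end{equation}
with $f_{\mu\nu}$ smooth.

To estimate $g$ in $H^s$ we need the source in $H^{s-1}$, but $\p G$ contains $\p^2\phi$ and lies only in $H^{s-2}$. We would therefore like $dH_\nu=u_\nu\,dG$. No function of the fields and their first derivatives does this when $G_X\ne0$, because the one-form $u_\nu\,dG$ is not closed. This is the obstruction of \cite{pr}. We choose instead
\begin{equation}\label{H}
\boxed{\;H_\nu=T_{u_\nu}G\;}
\end{equation}
on each time slice. Paraproducts obey the Leibniz rule, so
\begin{equation}\label{key}
\p_\mu H_\nu-u_\nu\p_\mu G=T_{\p_\mu u_\nu}G-\Pi(u_\nu,\p_\mu G).
\end{equation}
In both terms on the right, the factor containing $\p^2\phi$ only has to be bounded. Both terms therefore lie in $H^{s-1}$.

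Next we solve the scalar equation for $\p_t^2\phi$. Let $U=(g_{\mu\nu},\phi)$ and
\[
Y=(x,g,\p g,\phi,\p\phi,D\p\phi).
\]
Here $D\p\phi$ stands for $(D_j\p_t\phi,D_jD_k\phi)$, and $x$ is represented by the functions $\cos x^j$, $\sin x^j$. Where $Z^{00}\neq0$, the equation $\cE=0$ has the form
\begin{equation}\label{F}
\p_t^2\phi=\cF(Y).
\end{equation}
Let $m=(m^j,m^{jk})$ be the derivative of $\cF$ with respect to $D\p\phi$, and put
\[
m\cdot D\p f=m^jD_j\p_tf+m^{jk}D_jD_kf .
\]
We call $m$ \emph{hyperbolic} if $m^{jk}+\frac14m^jm^k$ is positive definite. Since $m^j=-2Z^{0j}/Z^{00}$ and $m^{jk}=-Z^{jk}/Z^{00}$, this is condition (\ref{hyp}). In the same way we write $g^{\alpha\beta}\p_\alpha\p_\beta=g^{00}(\p_t^2-c\cdot D\p)$, where $c=c(g)$.

For use in Section \ref{sec:geom}, we allow $\cF$ to be \emph{any} smooth function on an open set of values of $Y$. Let $\cO$ be the open subset on which $g_{ij}$ is positive definite, $g^{00}<0$ and $m$ is hyperbolic. Then $c$ is also hyperbolic on $\cO$. The \emph{reduced system} consists of (\ref{metric}), (\ref{H}) and (\ref{F}).

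\begin{theorem}\label{thm1}
Let $\cK\subset\cO$ be compact and let $M_0\geq1$. There is $T>0$ such that the following hold for all Cauchy data with $\|U(0)\|_s\le M_0$ and $Y(0,\cdot)\in\cK$.
\begin{enumerate}
\item[(i)] The reduced system has a solution on $[0,T]\times\TT$ with
\[
U\in\bigcap_{j=0}^2C^j([0,T];H^{s-j}),\qquad \p\phi\in L^2C^{2+\eps},\qquad Y\in\cO,
\]
and it is unique in this class.
\item[(ii)] If $\|U(0)\|_r<\infty$ for some $r>s$, then $\sup_{[0,T]}\|U\|_r\lesssim1+\|U(0)\|_r$.
\item[(iii)] The map from data to solution is continuous from $H^s\times H^{s-1}$ to $C([0,T];H^s\times H^{s-1})$.
\end{enumerate}
Moreover, a solution on a finite interval $[0,T_*)$ extends beyond $T_*$ if $Y$ stays in a compact subset of $\cO$ and $\int_0^{T_*}\|Y\|_{C^{1+\eps}}\,dt<\infty$.
\end{theorem}

\subsection{Constraint propagation}\label{sec:constr}

Before proving Theorem \ref{thm1}, we show that it yields solutions of the original theory. Given $H^s$ data on $\TT$, we set at $t=0$
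\[
g_{00}=-1,\quad g_{0i}=0,\quad g_{ij}=h_{ij},\quad \p_tg_{ij}=-2K_{ij},\quad \p_t\phi=A .
\]
This fixes $H_\nu(0)\in H^{s-1}$, since $H_\nu$ does not involve $\p g$. At $t=0$ we have
\begin{equation}\label{gam0}
\Gamma_0=-\tfrac12\p_tg_{00}+h^{ij}K_{ij},\qquad \Gamma_i=-\p_tg_{0i}+h^{jk}\big(D_jh_{ki}-\tfrac12D_ih_{jk}\big).
\end{equation}
So there is a unique choice of $\p_tg_{0\nu}\in H^{s-1}$ with $C_\nu(0)=0$, and it depends continuously on the data.

Suppose that the constraints hold on an open set $V\subset\TT$, and that (\ref{F}) is the equation $\cE=0$ for $x\in V$. Over $V$, (\ref{fixed}) gives
\begin{equation}\label{EC}
E_{\mu\nu}=\p_{(\mu}C_{\nu)}-\tfrac12g_{\mu\nu}g^{\alpha\beta}\p_\alpha C_\beta,\qquad E_\phi=-G_Xu^\mu u^\nu\p_\mu C_\nu .
\end{equation}
At $t=0$ this yields $E_{0\nu}=\frac12\p_tC_\nu$, so the constraints imply $\p_tC_\nu=0$ on $V$.

The solution is $C^2$, so (\ref{bianchi}) holds in the sense of distributions, by approximation. Substituting (\ref{EC}) gives
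\[
g^{\alpha\beta}\p_\alpha\p_\beta C_\nu=O(|\p C|),
\]
a homogeneous linear system with bounded coefficients. It is local, although $H_\nu$ is not. Since $(C,\p_tC)$ is continuous with values in $H^{s-1}\times H^{s-2}$, the usual energy estimate applies. Hence $C_\nu$, $E_{\mu\nu}$ and $E_\phi$ vanish near $\{0\}\times V$, and on the whole slab if $V=\TT$.

Thus Theorem \ref{thm1} gives existence, uniqueness and continuous dependence for the theory (\ref{action}) in the gauge (\ref{H}), for all hyperbolic $H^s$ data on $\TT$ that satisfy the constraints.

\subsection{Structure of the reduced system}

Fix a compact neighbourhood $\cK'\subset\cO$ of $\cK$. We only consider fields with $Y\in\cK'$, so the smooth functions in the equations may be cut off and regarded as globally defined. Constants implied by $\lesssim$ may depend on $\cK'$ and on the exponents. Those implied by $\lesssim_M$ may also depend on a bound $M$ for $\|U\|_s$. We use two control quantities:
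\begin{equation}
B=1+\|Y\|_{C^{1+\eps}},\qquad \Theta=1+\|\p Y\|_{L^\infty}.
\end{equation}
Note that $B\lesssim_M1+\|\p\phi\|_{C^{2+\eps}}$.

Replace $\p_t^2\phi$ by $\cF(Y)$ everywhere in (\ref{metric}), and use (\ref{key}). The reduced system becomes $\p_t^2U=\cN(U)$, where $\cN$ depends on $(U,\p_tU)$ at the same time. Suppressing tensor indices,
\begin{equation}
\cN_\phi=\cF(Y),\qquad \cN_g=c\cdot D\p g+b\Lambda+\rho_1,
\end{equation}
with
\[
\Lambda=c\cdot D\p\phi-\cF(Y),\qquad \rho_1=\frac{1}{g^{00}}\big(f+2T_{\p u}G-2\Pi(u,\p G)\big).
\]
Its principal part is the linear operator $\cA(U)$ that acts on $V=(\gamma,\psi)$ by
\begin{equation}
\cA_\phi V=T_m\cdot D\p\psi,\qquad \cA_gV=T_c\cdot D\p\gamma+T_b\,(T_c-T_m)\cdot D\p\psi .
\end{equation}
The next lemma makes this precise. Primes refer to a second field $U'$.

\begin{lemma}\label{lem1}
For $r\ge s$ and $\|U\|_s,\|U'\|_s\le M$, we have at each time
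\begin{align}
\|\cN(U)-\cA(U)U\|_{H^{r-1}}&\lesssim B\,(1+\|U\|_r),\label{tame}\\
\|\cN(U)-\cN(U')-\cA(U')(U-U')\|_{H^1}&\lesssim_M(B+B')\,\|U-U'\|_2 .\label{lip}
\end{align}
\end{lemma}

\begin{proof}
Expanding the products in $\cN_g$ gives
\begin{align}
\cN_g&=T_c\cdot D\p g+T_b\big(T_c\cdot D\p\phi-\cF\big)+\rho,\label{Ng}\\
\rho&=\Pi(c,D\p g)+\Pi(b,\Lambda)+T_b\Pi(c,D\p\phi)+\rho_1 .\nonumber
\end{align}
Call a smooth function of $(g,\p g,\phi,\p\phi)$ \emph{first order}. Call a smooth function of $Y$, or a component of $D\p g$, \emph{second order}. Then $\rho$ is a sum of terms $a$, $\Pi(a,q)$ and $T_qa$, with $a$ first order and $q$ second order, some of them multiplied by $1/g^{00}$ or acted on by $T_b$.

\emph{Proof of (\ref{tame}).} By (\ref{P6}), $\cF(Y)-T_{d\cF(Y)}Y$ is bounded in $H^{r-1}$ by the right side of (\ref{tame}). All components of $Y$ other than $D\p\phi$ lie in $H^{r-1}$. By (\ref{P1}), the same bound holds for $\cF-T_m\cdot D\p\phi$, which is the scalar component of (\ref{tame}).

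By (\ref{Ng}), the metric component is $\rho-T_b(\cF-T_m\cdot D\p\phi)$, so it remains to bound $\rho$. First order quantities satisfy $\|a\|_{H^{r-1}}\lesssim1+\|U\|_r$ and $\|a\|_{C^{1+\eps}}\lesssim B$. Second order quantities are bounded, except that $\|D\p g\|_{L^\infty}\le B$. Thus (\ref{P1}) and (\ref{P2}) bound each $\Pi(a,q)$ and $T_qa$. The bracket in $\rho_1$ is $O(1+\|U\|_r)$ in $H^{r-1}$ and $O(B)$ in $C^{1+\eps}$, so the product estimate handles the factor $1/g^{00}$.

\emph{Proof of (\ref{lip}).} Write $\delta$ for the difference between unprimed and primed quantities. We have
\[
\|a\|_{H^{s-1}}+\|q\|_{L^\infty}\lesssim_M1,\qquad \|\delta a\|_{H^1}+\|\delta q\|_{L^2}\lesssim_M\|\delta U\|_2 .
\]
By (\ref{P1})--(\ref{P4}), both
\[
\delta\Pi(a,q)=\Pi(\delta a,q)+\Pi(a',\delta q)\qquad\text{and}\qquad \delta(T_qa)=T_q\delta a+T_{\delta q}a'
\]
are $\lesssim_M\|\delta U\|_2$ in $H^1$. The terms $\Pi(a,q)$ and $T_qa$ are themselves $\lesssim_M1$ in $H^{s-1}\subset C^{1+\eps}$. The difference bound therefore survives multiplication by $1/g^{00}$ and, by (\ref{P1}) and (\ref{P4}), the action of $T_b$. Hence $\|\delta\rho\|_{H^1}\lesssim_M\|\delta U\|_2$.

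Next, $\delta\cF=J\cdot\delta Y$, where $J=\int_0^1d\cF(Y'+\theta\,\delta Y)\,d\theta$ satisfies $\|J\|_{C^{1+\eps}}\lesssim B+B'$. The components of $\delta Y$ other than $D\p\delta\phi$ are bounded in $H^1$ by $\|\delta U\|_2$, so they obey (\ref{lip}). Let $\bar m$ be the part of $J$ that multiplies $D\p\delta\phi$. The remaining contribution to $\delta\cF-T_{m'}\cdot D\p\delta\phi$ is
\[
\Pi(\bar m,D\p\delta\phi)+T_{\bar m-m'}\cdot D\p\delta\phi .
\]
We bound the first term by (\ref{P3}). For the second we use (\ref{P4}), with $\|\bar m-m'\|_{L^2}\lesssim\|\delta U\|_2$ and $\|D\p\delta\phi\|_{C^{1+\eps}}\le B+B'$. This proves the scalar component of (\ref{lip}).

By (\ref{Ng}), the metric component is
\[
T_{\delta c}\cdot D\p g+T_{b'}T_{\delta c}\cdot D\p\phi+T_{\delta b}\big(T_c\cdot D\p\phi-\cF\big)-T_{b'}\big(\delta\cF-T_{m'}\cdot D\p\delta\phi\big)+\delta\rho .
\]
The first two terms are bounded by (\ref{P1}), since $\|\delta c\|_{L^\infty}\lesssim\|\delta g\|_{H^2}$. The third is bounded by (\ref{P4}), since its bracket is $O(B)$ in $C^{1+\eps}$. The last two were estimated above.
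\end{proof}

We now diagonalize $\cA$.

\begin{lemma}\label{lem2}
Let $U$ be any field with $Y\in\cK'$ and $\Theta\in L^1(0,T)$, and let $r\in\mathbb R$. For data in $H^r\times H^{r-1}$ and $F\in L^1H^{r-1}$, the equation $\p_t^2V=\cA(U)V+F$ has a unique solution $V=(\gamma,\psi)$ with $(V,\p_tV)\in C([0,T];H^r\times H^{r-1})$. It satisfies
\begin{equation}\label{en}
\|V(t)\|_r\lesssim e^{C\int_0^t\Theta}\Big(\|V(0)\|_r+\int_0^t\|F\|_{H^{r-1}}\Big).
\end{equation}
If $T^{1/2}\|\Theta\|_{L^2}\le1$, then also
\begin{equation}\label{str}
\|\p\psi\|_{L^2C^{2+\eps}}\lesssim\|V(0)\|_s+T^{1/2}\|F\|_{L^2H^{s-1}} .
\end{equation}
\end{lemma}

\begin{proof}
The equation for $\psi$ is decoupled. Lemma \ref{lem3} gives its solution, its energy estimate and (\ref{str}). Put
\begin{equation}
\gamma_0=\gamma+T_b\psi,\qquad \gamma_1=\p_t\gamma+T_b\p_t\psi .
\end{equation}
The terms containing $m$ cancel, and the equation for $\gamma$ becomes
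\begin{align*}
\p_t\gamma_0&=\gamma_1+T_{\p_tb}\psi,\\
\p_t\gamma_1&=T_{c^j}D_j\gamma_1+T_{c^{jk}}D_jD_k\gamma_0+F_g+T_bF_\phi+T_{\p_tb}\p_t\psi\\
&\qquad+[T_b,T_{c^j}D_j]\p_t\psi+[T_b,T_{c^{jk}}D_jD_k]\psi .
\end{align*}
By (\ref{P1}), (\ref{P5}) and the Leibniz rule, the terms containing $\psi$ are $O(\Theta\|\psi\|_r)$ in $H^r\times H^{r-1}$. We apply Lemma \ref{lem3}(a) with $c$ in place of $m$. The change of variables and its inverse are bounded by (\ref{P1}), so (\ref{en}) follows.
\end{proof}

\subsection{Proof of well-posedness}

\emph{Uniform bounds.} Let $U_0$ solve the flat wave equation with the given data. Define $U_{k+1}$, with the same data, by
\begin{equation}\label{iter}
\p_t^2U_{k+1}=\cN(U_k)+\cA(U_k)(U_{k+1}-U_k).
\end{equation}
We claim that, for suitable $M$, $M'$ and $T$, all iterates satisfy
\begin{equation}\label{ind}
\sup_t\|U_k\|_s+\|\p\phi_k\|_{L^2C^{2+\eps}}\le M,\qquad \|\Theta_k\|_{L^2}\le M',\qquad Y_k\in\cK' .
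\end{equation}
Suppose this holds for $U_k$ and that $T^{1/2}M'\le1$. Then $\|B_k\|_{L^2}\le C(M)$. Lemma \ref{lem2} and (\ref{tame}) give
\[
\sup_t\|U_{k+1}\|_s+\|\p\phi_{k+1}\|_{L^2C^{2+\eps}}\le C_0\big(M_0+T^{1/2}C(M)\big),
\]
with $C_0$ independent of $M$ and $M'$. We take $M=2C_0M_0$, and the first bound in (\ref{ind}) follows for small $T$.

The right side of (\ref{iter}) is then bounded by $C(M)$ in $L^\infty H^{s-2}\subset L^\infty L^\infty$. By (\ref{P1}), its scalar component is bounded by $C(M)$ in $L^2C^{1+\eps}$. These bounds control $\p_t^2g_{k+1}$ and $D\p_t^2\phi_{k+1}$, so $\|\Theta_{k+1}\|_{L^2}\le C(M)$. We take this constant as $M'$. Finally $|Y_{k+1}(t)-Y(0)|\le T^{1/2}M'$, which keeps $Y_{k+1}$ in $\cK'$ for small $T$.

The same estimates hold for the flat wave equation, so $U_0$ satisfies (\ref{ind}) after enlarging the constants. This proves the claim.

\medskip
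\emph{Existence and uniqueness.} The difference $V_k=U_{k+1}-U_k$ has zero data and satisfies
\[
\p_t^2V_k=\cA(U_k)V_k+\big[\cN(U_k)-\cN(U_{k-1})-\cA(U_{k-1})V_{k-1}\big].
\]
By (\ref{lip}) and (\ref{en}) with $r=2$,
\[
\sup_t\|V_k\|_2\le C(M)\,T^{1/2}\sup_t\|V_{k-1}\|_2 .
\]
For small $T$ the iterates therefore converge uniformly in $\|\cdot\|_2$. By interpolation they converge in $\|\cdot\|_{s'}$ for all $s'<s$. The limit $U$ solves $\p_t^2U=\cN(U)$ and inherits (\ref{ind}).

By (\ref{tame}), $U$ solves $\p_t^2U=\cA(U)U+F$ with $F\in L^2H^{s-1}$. Lemma \ref{lem2} then shows that $(U,\p_tU)$ is continuous in $H^s\times H^{s-1}$, and the equation gives $\p_t^2U\in C([0,T];H^{s-2})$.

For any solution in the class of (i), the equations give $|\p_t^2g|+|D\p_t^2\phi|\lesssim B$, and hence
\begin{equation}\label{TB}
\Theta\lesssim B\in L^2(0,T).
\end{equation}
If $U$ and $U'$ are two such solutions, then (\ref{lip}), (\ref{en}) and Gronwall's inequality yield
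\begin{equation}\label{weak}
\sup_t\|U-U'\|_2\le C\,\|U(0)-U'(0)\|_2 .
\end{equation}
The constant is uniform for solutions satisfying (\ref{ind}). This completes the proof of (i).

\medskip
\emph{Higher regularity and continuation.} For $r>s$, (\ref{tame}), (\ref{en}) and the Cauchy--Schwarz inequality give
\[
\|U_{k+1}(t)\|_r^2\lesssim_M\|U(0)\|_r^2+\int_0^t\big(1+\|U_k\|_r^2\big).
\]
Induction on $k$ bounds all iterates on $[0,T]$, which proves (ii).

Under the hypotheses of the last assertion of the theorem, (\ref{tame}), (\ref{en}), the pointwise bound $\Theta\lesssim B$ and Gronwall's inequality bound $\|U\|_s$ on $[0,T_*)$. We can then restart the solution sufficiently close to $T_*$.

\medskip
\emph{Continuous dependence.} We use frequency envelopes, as in \cite{primer}. Let $d$ denote the Cauchy data. For dyadic $N$, let $U^N$ be the solution with the truncated data $d_{\le N}$. If $T$ is chosen for slightly larger $\cK$ and $M_0$, then $U^N$ exists on $[0,T]$ for all large $N$, uniformly in $d$. Put
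\[
e_N=N^{-1/2}+\sum_\mu\min\Big(\frac\mu N,\frac N\mu\Big)^{1/2}\|d_\mu\|_{H^s\times H^{s-1}} .
\]
This sequence is square summable. By (ii) and (\ref{weak}),
\[
\|U^N\|_{s+1}\lesssim Ne_N,\qquad \|U^{2N}-U^N\|_2\lesssim N^{2-s}e_N .
\]
The part of $U^{2N}-U^N$ at frequency $\mu$ therefore has norm $\lesssim e_N\min\big(N/\mu,(\mu/N)^{s-2}\big)$ in $\|\cdot\|_s$. Since $U^N\to U$ by (\ref{weak}), Young's inequality for sequences gives
\[
\sup_t\|U-U^N\|_s^2\lesssim\sum_{N'\ge N}e_{N'}^2 .
\]
The right side tends to zero uniformly on compact sets of data. For fixed $N$, the map $d\mapsto U^N$ is continuous in $\sup_t\|\cdot\|_s$, by interpolation between (\ref{weak}) and (ii). This proves (iii) and completes the proof of Theorem \ref{thm1}. \qed

\section{General initial surfaces and geometric uniqueness}\label{sec:geom}

Because the gauge (\ref{H}) is non-local, one should check that the geometry near a point depends only on the data near that point. Let $p\in\Sigma$. By an \emph{$H^4$ development near $p$} we mean a solution of the field equations on a one-sided neighbourhood of $p$ that induces the given data on $\Sigma$. We require that, in coordinates with $\Sigma=\{t=0\}$, its components be $C^2$ and belong to $C_tH^4_x\cap C^1_tH^3_x$.

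\begin{theorem}\label{thm2}
Let $s>25/6$. Consider hyperbolic $H^s$ data satisfying the constraints on any three-manifold $\Sigma$, and let $p\in\Sigma$.
\begin{enumerate}
\item[(i)] There is a development $(g,\phi)$ near $p$ with the regularity stated in Theorem \ref{thm1}(i).
\item[(ii)] If $(g',\phi')$ is any $H^4$ development near $p$, then $(g',\phi')=\Phi^*(g,\phi)$ near $p$, for a $C^2$ diffeomorphism $\Phi$ that fixes $\Sigma$ pointwise.
\end{enumerate}
\end{theorem}

No Strichartz bound is assumed for $(g',\phi')$, and it may be less regular than $(g,\phi)$.

\subsection{Local existence}

Identify a small coordinate ball about $p$ with a ball in $\TT$. Extend the data to $\TT$ by cutoffs, keeping $h$ Riemannian, and form $U(0)$ as in Section \ref{sec:constr}. Let $\chi(x)$ be a cutoff with $0\le\chi\le1$ and $\chi=1$ near $p$. Replace $\cF$ by
\[
\chi\cF+(1-\chi)\,m(p)\cdot D\p\phi .
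\]
The new principal coefficient is $\chi m+(1-\chi)m(p)$. Since $Y(0)$ is continuous, this is hyperbolic on the initial data if the support of $\chi$ is small enough. Theorem \ref{thm1} provides a solution on $[0,T]\times\TT$, and by Section \ref{sec:constr} it satisfies the field equations near $p$. This proves (i).

We record two further properties of this solution. First, near $p$ the tensors $Z$ and $\p b$ are smooth functions of $Y$, so
\begin{equation}\label{ZB}
|\p Z|+|\p^2b|\lesssim\Theta\in L^2(0,T).
\end{equation}
Second, differentiate $\p_t^2U=\cN(U)$ twice in time. Using (\ref{P1})--(\ref{P4}) and $H^1\subset L^4$, we obtain successively $\p_t^3U\in L^\infty H^1$ and $\p_t^4U\in L^\infty L^2$. Hence $\Gamma^\alpha_{\mu\nu}$, $u^\alpha$ and $G$ lie in $C^1\cap H^3$ as functions on spacetime.

\subsection{A relative gauge}

We compare the two solutions in a wave map gauge, as in \cite{he}, but with a forcing term modelled on (\ref{key}). Cutting off $\phi'$ and interpolating $g'$ with its value at $p$, we may assume that $(g',\phi')$ is defined on a slab $[0,T']\times\TT$ with spacelike slices. The field equations then hold only near $p$. Let $G'=G(\phi',X')$. We look for a map $\Phi$ from this slab to $[0,T]\times\TT$ with
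\begin{equation}\label{wm}
\Box_{g'}\Phi^\alpha+g'^{\mu\nu}\,(\Gamma^\alpha_{\beta\lambda}\circ\Phi)\,\p_\mu\Phi^\beta\p_\nu\Phi^\lambda=(u^\alpha\circ\Phi)\,(G\circ\Phi-G').
\end{equation}
At $t=0$ we require $\Phi(0,x)=(0,x)$ and $\Phi_*n'=n$. The second condition fixes $\p_t\Phi(0)\in H^4$, with $\p_t\Phi^0(0)>0$.

Equation (\ref{wm}) is semilinear, and we solve it by Picard iteration. Consider maps with these data for which $\|\Phi-(0,x)\|_4\le M_1$ and $|\p_t^2\Phi|\le M_2$. For small $T'$, any such map is $C^1$-close to $(0,x)+t\,\p_t\Phi(0,x)$. It is then injective, takes values in $[0,T]\times\TT$, and has Jacobian bounded away from zero independently of $M_1$ and $M_2$. For $q\in C^1\cap H^3$ on spacetime we have, schematically,
\[
D^3(q\circ\Phi)=(\p^3q\circ\Phi)(D\Phi)^3+3(\p^2q\circ\Phi)D^2\Phi\,D\Phi+(\p q\circ\Phi)D^3\Phi .
\]
Since $D^2\Phi$ is bounded, a change of variables gives $\|q\circ\Phi\|_{L^2H^3}\le C(M_1)$.

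The non-linear terms of (\ref{wm}) are therefore bounded by $C(M_1)$ in $L^2H^3$ and in $L^\infty$. By the linear energy estimates for $\Box_{g'}$ \cite{hkm}, the iteration preserves our class of maps if we choose $M_1$, then $M_2$, then $T'$. It contracts in $\|\cdot\|_1$ because $\Gamma$, $u$ and $G$ are Lipschitz. The limit lies in $C_tH^4_x\cap C^1_tH^3_x$. By (\ref{wm}) and its first derivatives, it lies in $C^2\cap H^3$ on spacetime.

Put $\tilde g=\Phi_*g'$ and $\tilde\phi=\phi'\circ\Phi^{-1}$, and mark their associated quantities with a tilde. Then $\tilde g\in C^1\cap H^2$ and $\tilde\phi\in C^2$, and the field equations hold almost everywhere near $p$. Equation (\ref{wm}) says that
\begin{equation}\label{rel}
\tilde g^{\mu\nu}\big(\tilde\Gamma^\alpha_{\mu\nu}-\Gamma^\alpha_{\mu\nu}\big)=u^\alpha(\tilde G-G).
\end{equation}

Let $\gamma=\tilde g-g$ and $\psi=\tilde\phi-\phi$. On $\Sigma$ near $p$, the data and the unit normals agree. Hence $\gamma$, $\p_t\gamma_{ij}$, $\psi$ and $\p\psi$ vanish there. Equations (\ref{rel}) and (\ref{gam0}) then give $\p_t\gamma_{0\nu}=0$ as well.

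\subsection{Proof of uniqueness}

Set $e=|\gamma|+|\p\gamma|+|\psi|+|\p\psi|$. The derivatives $\p^2g$, $\p\tilde g$, $\p^2\phi$ and $\p^2\tilde\phi$ are all bounded. Differentiating (\ref{rel}) therefore gives
\[
\p_\mu(\tilde\Gamma_\nu-\Gamma_\nu)=u_\nu\p_\mu(\tilde G-G)+O(e).
\]
Now subtract the two equations $\bar E_{\mu\nu}=0$, using (\ref{ebar}) and (\ref{ricci}). The terms containing $\p(\tilde G-G)$ cancel, leaving
\[
\tilde g^{\alpha\beta}\p_\alpha\p_\beta\gamma+b\,\tilde g^{\alpha\beta}\p_\alpha\p_\beta\psi=O(e).
\]
By (\ref{ZB}),
\begin{equation}\label{dg}
\tilde g^{\alpha\beta}\p_\alpha\p_\beta(\gamma+b\psi)=O(\Theta e).
\end{equation}

For the scalar equation, write partial derivatives of $\psi$ as subscripts. We have $\tilde w_{\alpha\beta}=w_{\alpha\beta}+\psi_{\alpha\beta}+O(e)$, so (\ref{scalar}) gives
\begin{equation}\label{dphi}
Z^{\alpha\beta}\psi_{\alpha\beta}+W^{\alpha\beta\mu\nu}\psi_{\alpha\mu}\psi_{\beta\nu}=O(e),
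\end{equation}
where
\[
W^{\alpha\beta\mu\nu}=\tfrac12\big(g^{\alpha\mu}\kappa^{\beta\nu}+\kappa^{\alpha\mu}g^{\beta\nu}-g^{\alpha\nu}\kappa^{\beta\mu}-\kappa^{\alpha\nu}g^{\beta\mu}\big).
\]
The tensor $W$ is $C^1$ and has the symmetries of a curvature tensor. On $\Sigma$ only $\psi_{00}$ could be non-zero, and (\ref{dphi}) reduces to $Z^{00}\psi_{00}=0$. By continuity, $\p^2\psi$ is small near $p$.

We cannot absorb the quadratic term of (\ref{dphi}) into the coefficients, since we have no bound on $\p^3\psi$. We use a relative energy instead, in the manner of \cite{dafermos}. Let $\xi^\alpha=Z^{\alpha0}(p)/Z^{00}(p)$, a constant vector, and put $\dot\psi=\xi^\alpha\psi_\alpha$. The symmetries of $W$ imply
\begin{align}
W^{\alpha\beta\mu\nu}\psi_{\alpha\mu}\psi_{\beta\nu}\dot\psi={}&\p_\alpha\big(W^{\alpha\beta\mu\nu}\psi_\mu\psi_{\beta\nu}\dot\psi\big)+\tfrac13\p_\beta\big(W^{\alpha\beta\mu\nu}\psi_\alpha\psi_\mu\dot\psi_\nu\big)\nonumber\\
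&-\tfrac13\xi^\lambda\p_\lambda\big(W^{\alpha\beta\mu\nu}\psi_\alpha\psi_\mu\psi_{\beta\nu}\big)+O\big(|\p^2\psi||\p\psi|^2\big).\label{MA}
\end{align}
To check this, take $W$ constant and $\psi$ smooth, and set $I=W^{\alpha\beta\mu\nu}\dot\psi_\alpha\psi_\mu\psi_{\beta\nu}$. The first divergence equals the left side plus $I$. Also
\[
\xi^\lambda\p_\lambda\big(W^{\alpha\beta\mu\nu}\psi_\alpha\psi_\mu\psi_{\beta\nu}\big)=3I+\p_\beta\big(W^{\alpha\beta\mu\nu}\psi_\alpha\psi_\mu\dot\psi_\nu\big).
\]
Eliminating $I$ gives (\ref{MA}), and derivatives of $W$ produce the stated error. In integrated form the identity involves at most two derivatives of $\psi$, so it extends to $\psi\in C^2$.

Multiplying (\ref{dphi}) by $\dot\psi$, we obtain
\begin{equation}\label{cur}
\p_\alpha\Big(Z^{\alpha\beta}\psi_\beta\dot\psi-\tfrac12\xi^\alpha Z^{\mu\nu}\psi_\mu\psi_\nu+O\big(|\p^2\psi||\p\psi|^2\big)\Big)=O(\Theta e^2).
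\end{equation}
The first two terms form the usual energy current of $Z$. Up to an overall sign, its flux through any surface whose conormal is close to $dt$ is comparable to $|\p\psi|^2$. Near $p$, the last term is too small to affect this.

Integrate (\ref{cur}), together with the usual energy identity for (\ref{dg}), over the cone $\{|x-p|+vt\le r_0\}$ truncated at time $t$. Take $v$ large and then $r_0$ small, so that the lateral fluxes have the favourable sign. The undifferentiated fields are estimated by integrating in time. If $\mathsf E(t)$ is the integral of $e^2$ over the section of the cone at time $t$, we find
\[
\mathsf E(t)\lesssim\int_0^t\Theta\,\mathsf E .
\]
Since $\Theta$ is integrable, $\mathsf E=0$. Thus $(\tilde g,\tilde\phi)=(g,\phi)$ near $p$, which proves Theorem \ref{thm2}. \qed

\section{Discussion}

We have shown that cubic Horndeski theories are locally well-posed in $H^s$ for $s>25/6$, at any coupling for which the data are hyperbolic. Two features of the equations were essential. Second derivatives of $\phi$ enter the trace-reversed metric equation only through $b_{ab}\Box\phi$ and $u_{(a}\nabla_{b)}G$, and the scalar equation can be freed of curvature. The gauge (\ref{H}) and the change of variables in Lemma \ref{lem2} then leave wave equations on the null cones of $g$ and $Z$, with no auxiliary cones. This argument does not apply to general quartic and quintic theories, whose equations lack these features.

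We do not claim that $25/6$ is optimal, and the range $7/2<s\le25/6$ is not settled here. The exponent enters only through Lemma \ref{lem3}(b), while Lemma \ref{lem1} needs only $s>7/2+\eps$. By analogy with \cite{st} one may expect well-posedness for $s>4$. That theorem concerns systems with a single characteristic cone, however, and cannot be quoted for ours. The Monge--Amp\`ere structure of (\ref{scalar}) is a null condition of the kind exploited for minimal surfaces in \cite{ait}, so the true threshold may be lower still.

\appendix
\section{Background information}\label{app}

\subsection{Paraproducts}\label{app:para}

Let $f=\sum_\lambda f_\lambda$, $\lambda\in\{1,2,4,\dots\}$, be a smooth Littlewood--Paley decomposition on $\TT$, and let $f_{<\mu}=\sum_{\lambda<\mu}f_\lambda$. We define
\[
T_af=\sum_\lambda a_{<\lambda/8}\,f_\lambda,\qquad \Pi(a,f)=af-T_af=\sum_\mu a_\mu\,f_{\le8\mu}.
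\]
The following estimates are standard \cite{bony,bcd,metivier}. Here $\rho>0$ is not an integer.
\begin{align}
\|T_af\|_{E}&\lesssim\|a\|_{L^\infty}\|f\|_{E},&&E=H^r\ (r\in\mathbb R)\text{ or }C^\rho,\label{P1}\\
\|\Pi(a,f)\|_{E}&\lesssim\|a\|_{E}\|f\|_{L^\infty},&&E=H^r\ (r>0)\text{ or }C^\rho,\label{P2}\\
\|\Pi(a,f)\|_{H^r}&\lesssim\|a\|_{C^\rho}\|f\|_{L^2},&&0\le r<\rho,\label{P3}\\
\|T_af\|_{H^r}&\lesssim\|a\|_{L^2}\|f\|_{C^\rho},&&r<\rho,\label{P4}\\
\|[T_a,T_b]f\|_{H^{r+1}}&\lesssim\big(\|a\|_{W^{1,\infty}}\|b\|_{L^\infty}+\|a\|_{L^\infty}\|b\|_{W^{1,\infty}}\big)\|f\|_{H^r},&&r\in\mathbb R.\label{P5}
\end{align}
For $r>0$ and $E=H^r$ or $C^\rho$ we also use the product estimate $\|af\|_E\lesssim\|a\|_{L^\infty}\|f\|_E+\|a\|_E\|f\|_{L^\infty}$. For smooth $\cF$ we use the composition estimate $\|\cF(Y)\|_E\lesssim1+\|Y\|_E$ and the paralinearization estimate
\begin{equation}\label{P6}
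\|\cF(Y)-T_{d\cF(Y)}Y\|_{H^{r+1}}\lesssim\big(1+\|Y\|_{C^{1+\eps}}\big)\big(1+\|Y\|_{H^r}\big).
\end{equation}
In the last two, the constants depend on $\cF$ and $\|Y\|_{L^\infty}$. Finally, the usual commutator estimate for a frequency projection gives
\begin{equation}\label{P7}
\|(T_af)_\lambda-af_\lambda\|_{L^2}\lesssim\lambda^{-1}\|a\|_{W^{1,\infty}}\sum_{\lambda/8\le\mu\le8\lambda}\|f_\mu\|_{L^2}.
\end{equation}

\subsection{Hyperbolic equations with rough coefficients}

We use the following case of Theorem 1.1 of \cite{tataru}. Let $\mathsf g^{\alpha\beta}$ be a Lorentzian metric on $I\times\mathbb R^3$, bounded together with its inverse, with uniformly spacelike time slices. Suppose that $|I|\,\|\p^2\mathsf g\|_{L^1L^\infty}\lesssim1$. Then, for $\frac1p+\frac1q=\frac12$ with $2<q<\infty$,
\begin{equation}\label{tat}
\big\||D|^{2/q}v\big\|_{L^pL^q}\lesssim\|\p v\|_{L^\infty L^2}+\|\p_\alpha(\mathsf g^{\alpha\beta}\p_\beta v)\|_{L^1L^2}.
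\end{equation}
Part (b) of the next lemma is the estimate with loss from \cite{tataru}, in the periodic and paradifferential form that we need. Its derivation from (\ref{tat}) follows the method of \cite{bc,tataru}.

\begin{lemma}\label{lem3}
Let $T\le1$, and let $m(t,x)$ take values in a compact set of hyperbolic coefficients. Suppose that $1+\|\p m(t)\|_{L^\infty}\lesssim\Theta(t)\in L^1(0,T)$. Consider the system
\[
\p_tv=z+F_0,\qquad \p_tz=T_{m^j}D_jz+T_{m^{jk}}D_jD_kv+F_1 .
\]
\begin{enumerate}
\item[(a)] Let $r\in\mathbb R$ and $\mathcal H=H^r\times H^{r-1}$. For data in $\mathcal H$ and $(F_0,F_1)\in L^1\mathcal H$ there is a unique solution in $C([0,T];\mathcal H)$, and
\[
\|(v,z)(t)\|_{\mathcal H}\lesssim e^{C\int_0^t\Theta}\Big(\|(v,z)(0)\|_{\mathcal H}+\int_0^t\|(F_0,F_1)\|_{\mathcal H}\Big).
\]
\item[(b)] If $F_0=0$ and $T^{1/2}\|\Theta\|_{L^2}\le1$, then
\[
\|\p v\|_{L^2C^{2+\eps}}\lesssim N\equiv\|v(0)\|_s+T^{1/2}\|F_1\|_{L^2H^{s-1}} .
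\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $\beta^j=\frac12m^j$ and $a^{jk}=m^{jk}+\beta^j\beta^k$, so that $a$ is uniformly positive definite. By (\ref{P7}), the pair $(v_\lambda,z_\lambda)$ solves the system with $T_m$ replaced by $m$. The additional source has $L^2$ norm $\lesssim\Theta\sum_{\mu\sim\lambda}\|(v_\mu,z_\mu)\|_{H^1\times L^2}$. The energy
\[
\int_{\TT}\Big[(z_\lambda-\beta^jD_jv_\lambda)^2+a^{jk}D_jv_\lambda D_kv_\lambda+v_\lambda^2\Big]
\]
is equivalent to $\|(v_\lambda,z_\lambda)\|^2_{H^1\times L^2}$. After integration by parts, its time derivative involves only the sources and first derivatives of $m$. Summing with weights $\lambda^{2r-2}$ and applying Gronwall's inequality gives the estimate, and hence uniqueness.

If $m$ is smooth, then $T_m-m$ is a smoothing operator and existence is classical. In general we mollify $\beta$, $a$, the data and the sources, and pass to the limit using the estimate.

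(b) Let $L=\p_t^2-m\cdot D\p$ and $N_\lambda=\lambda^{1-s}N$. By (a) and (\ref{P7}),
\begin{equation}\label{Nl}
\lambda\|v_\lambda\|_{L^\infty L^2}+\|\p v_\lambda\|_{L^\infty L^2}+T^{1/2}\|Lv_\lambda\|_{L^2L^2}\lesssim N_\lambda .
\end{equation}
Extend $\beta$ and $a$ to be even and $2T$-periodic in $t$, and mollify them in spacetime on the scale $\lambda^{-2/3}$. This gives uniformly hyperbolic coefficients $m^\lambda$, with operator $L^\lambda$, such that
\[
\|\p m^\lambda\|_{L^1L^\infty}\lesssim1,\qquad \|\p^2m^\lambda\|_{L^1L^\infty}\lesssim\lambda^{2/3},\qquad \|m-m^\lambda\|_{L^1L^\infty}\lesssim\lambda^{-2/3}.
\]
In particular $\|L^\lambda v_\lambda\|_{L^1L^2}\lesssim\lambda^{1/3}N_\lambda$. We can therefore divide $[0,T]$ into $O(\lambda^{1/3})$ intervals $I$ on which
\[
|I|\le\lambda^{-1/3},\qquad \|\p^2m^\lambda\|_{L^1(I;L^\infty)}\lesssim\lambda^{1/3},\qquad \|L^\lambda v_\lambda\|_{L^1(I;L^2)}\lesssim N_\lambda .
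\]

On each interval, apply (\ref{tat}) to $\chi v_\lambda$, where $\chi\in C_c^\infty(\mathbb R^3)$ equals one on a period cell. The terms arising from $\chi$, and from passing to divergence form, are $O(N_\lambda)$ in $L^1L^2$. Together with (\ref{Nl}), this gives $\|v_\lambda\|_{L^p(I;L^q)}\lesssim N_\lambda$. Summing over the intervals costs a factor $\lambda^{1/(3p)}\le\lambda^{1/6}$. By the inequalities of H\"older and Bernstein,
\begin{equation}\label{x0}
\|v_\lambda\|_{L^2L^\infty}\lesssim\lambda^{1/6+3/q}N_\lambda .
\end{equation}

It remains to estimate $y=\|\p_tv_\lambda\|_{L^2L^\infty}$. If $\lambda\le1/T$, Bernstein's inequality gives $y\lesssim T^{1/2}\lambda^{3/2}N_\lambda\le\lambda N_\lambda$. If $\lambda>1/T$, project the identity $\p_t^2v_\lambda=m\cdot D\p v_\lambda+Lv_\lambda$ to frequencies $O(\lambda)$ and use (\ref{Nl}). This gives
\[
\|\p_t^2v_\lambda\|_{L^2L^\infty}\lesssim\lambda y+\lambda^2\|v_\lambda\|_{L^2L^\infty}+\lambda^2N_\lambda .
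\]
Taylor's formula gives $y\lesssim\tau^{-1}\|v_\lambda\|_{L^2L^\infty}+\tau\|\p_t^2v_\lambda\|_{L^2L^\infty}$ for $0<\tau\le T/2$. We take $\tau$ to be a small multiple of $1/\lambda$ and absorb the term containing $y$. In both cases, (\ref{x0}) yields
\[
\|\p v_\lambda\|_{L^2L^\infty}\lesssim\lambda^{13/6+3/q-s}N .
\]
Multiply by $\lambda^{2+\eps}$ and sum over $\lambda$. The sum converges for large $q$, because $s>25/6+\eps$.
\end{proof}

\end{document}
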